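# Time-uniform Markov approximation without spectral hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-level system is coupled linearly, with strength $\lambda$, to stationary Gaussian bosonic reservoirs. We prove that its exact reduced dynamics stays within $C_d\lambda^2\int_0^\infty t\,h(t)\,dt$ of a semigroup for all times. Here $h$ measures the reservoir correlations and $C_d$ depends only on $d$. No analyticity, non-degeneracy, spectral gap or mixing is assumed. The order $\lambda^2$ and the moment condition are both optimal. The semigroup can be taken to be of Lindblad form, with a Hölder loss in general and with no loss of order when correlations decay exponentially. We also locate the entanglement death time in Merkli's two-qubit model up to a bounded error.

## 1. Setting and results

### 1.1 The model

Let $H_S,G_1,\dots,G_m$ be Hermitian $d\times d$ matrices, and let
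$$H=H_S+H_R+\lambda\sum_a G_a\otimes\phi_a .$$
The $\phi_a$ are free Bose fields in a centred, stationary, quasi-free state, with continuous correlation functions $c_{ab}(t-s)=\langle\phi_a(t)\phi_b(s)\rangle$. Several reservoirs at different temperatures, including zero, are allowed. The two-qubit model of [1] is a special case, with $\lambda=\varkappa$.

Let $V(t)$ be the reduced dynamics for product initial states, and let $\mathcal L_0=-i[H_S,\cdot]$. Unless stated otherwise, maps carry the norm induced by the trace norm. Put
$$h(t)=\sum_{a,b}\|G_a\|\|G_b\|\,|c_{ab}(t)|,\qquad \gamma=\lambda^2\int_0^\infty h(t)\,dt,\qquad \varepsilon=\lambda^2\int_0^\infty t\,h(t)\,dt .$$
Let $P_\omega$ be the eigenprojection of $\mathcal L_0$ for the eigenvalue $i\omega$. Let $\Delta$ be the least distance between distinct eigenvalues, with $\Delta=\infty$ if $\mathcal L_0=0$.

We write $K$ for the Davies generator [21], recalled in §7. It is *mixing* if $e^{\tau K}X\to0$ as $\tau\to\infty$ for every traceless $X$. In a *fixed model*, only $\lambda$ varies.

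### 1.2 Previous results

The main theorem of Merkli [1, Theorem 2.1] gives, for small $\lambda$,
$$\sup_{t\ge0}\|V(t)-e^{tM}\|\le C\lambda^2,\qquad [M,\mathcal L_0]=0. \tag{1.1}$$
It has two hypotheses:

- **(A)** The form factors are translation analytic. This needs positive temperature and makes correlations decay exponentially (see [3, §2]).
- **(F)** Every level shift operator has simple spectrum.

The best later results I know of are the following.

- Könenberg–Merkli [2] and Merkli [3] treat general finite systems, still under analyticity. They obtain completely positive approximants with error $O(\lambda^2)$ when $K$ is mixing.
- Merkli [4] allows correlations that decay like $t^{-4}$. He assumes mixing and (F), and obtains the error $O(|\lambda|^{1/4})$.
- De Roeck–Kupiainen [5] assume $h\in L^1$ and mixing. They prove convergence to a steady state close to that of $K$.
- Mozgunov–Lidar [6], Nathan–Rudner [7] and Agerskov–Nathan [8] bound the residual in a master equation under moment conditions. Without mixing, the resulting bound on the state grows with $t$.
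- Ikeuchi–Mori [9] and Pei–Chen [10] prove time-uniform bounds for nonsecular Lindblad equations, of order $\lambda^2$ in [10]. They require a Liouvillian gap or rapid mixing.

Each of these time-uniform results needs analyticity or mixing, and its constants depend on spectral data of the model.

### 1.3 New results

**Theorem 1.** There is a constant $C_d$, depending only on $d$, such that the following holds whenever $\varepsilon<\infty$.

(a) There is a trace- and Hermiticity-preserving semigroup $e^{tM}$ with
$$\sup_{t\ge0}\|V(t)-e^{tM}\|\le C_d\,\varepsilon .$$

(b) One can also require $[M,\mathcal L_0]=0$, with the bound $C_d(\varepsilon+\gamma/\Delta)$. For a fixed model, this generator satisfies $M=\mathcal L_0+\lambda^2K+O(\lambda^4)$.

Part (b) is (1.1) with (F) removed and (A) replaced by one moment. The cluster decomposition in [1] is the relation $[M,\mathcal L_0]=0$, and the Chapman–Kolmogorov equation there is the semigroup law. The error bound is uniform in all eight coupling constants of [1].

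Part (a) is also uniform in $H_S$. Both parts allow conserved quantities, Jordan blocks and arbitrarily slow relaxation.

**Theorem 2 (complete positivity).**

(a) There are $C_d,\alpha_d>0$, depending only on $d$, such that whenever $\varepsilon<\infty$ some Lindblad generator $L$ satisfies
$$\sup_{t\ge0}\|V(t)-e^{tL}\|\le C_d\,\varepsilon^{\alpha_d}.$$
One can also require $[L,\mathcal L_0]=0$ if $\varepsilon$ is replaced by $\varepsilon+\gamma/\Delta$.

(b) Fix a model with $\int_0^\infty e^{\theta t}h(t)\,dt<\infty$ for some $\theta>0$. For small $\lambda$ there is a Lindblad generator $L_\lambda$, commuting with $\mathcal L_0$, such that
$$\sup_{t\ge0}\|V(t)-e^{tL_\lambda}\|\le C\lambda^2 .$$

**Theorem 3 (optimality).** Put $E(\lambda)=\inf_M\sup_{t\ge0}\|V(t)-e^{tM}\|$, where $M$ ranges over all linear maps.

(a) There is a qubit model with $h(t)=e^{-t}$ and $\liminf_{\lambda\to0}E(\lambda)/\lambda^2>0$.

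(b) Let $w:[0,\infty)\to(0,\infty)$ be nonincreasing, with $\int_0^\infty t\,w(t)\,dt=\infty$. There is a qubit model with $h\le w$ and $\liminf_{\lambda\to0}E(\lambda)\ge1/16$.

Thus a nonincreasing envelope $w$ guarantees a time-uniform Markov approximation for all models with $h\le w$ **if and only if** $\int t\,w(t)\,dt<\infty$.

The generators are constructed from the exact dynamics and are not given by a closed formula. The exponent $\alpha_d$ is not explicit, and I do not determine whether it can be taken equal to $1$.

**Method and credit.** We show that $V$ obeys the semigroup law up to $4\varepsilon$ (§2). We then prove that approximate matrix semigroups are uniformly close to exact ones (§3). Finally we restore complete positivity one time scale at a time (§4).

The comparison estimate in §2 is a variant of those in [11, 12]. Section 3 is a stability theorem in the tradition of Hyers [13] and Kazhdan [14]. Section 4 is related to the rounding of almost idempotent channels [15, 16], and uses block diagonalisation as in [17].

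## 2. The approximate semigroup law

We need non-stationary covariances $c_{ab}(u,v)=\langle f_a(u),f_b(v)\rangle$, where the $f_a$ are bounded, piecewise continuous functions with values in a Hilbert space. The given stationary covariance has this form because it is positive semidefinite. Direct sums show that the class is convex.

Such a covariance is realised by the fields $\phi_a(u)=a(f_a(u))+a^*(f_a(u))$ in the Fock vacuum $\Omega$. As usual, the Dyson series for $H_S+\lambda\sum G_a\otimes\phi_a(u)$ converges on finite-particle vectors and defines a unitary propagator. Let $\mathcal U(u,v)$ denote conjugation by this propagator.

An *insertion* $(X,s)$ is a left or right multiplication $X$ by a system matrix, placed at time $s$. For a list $\mathbf X$ of insertions at times $0\le t_1\le\dots\le t_k\le t$, set
$$Z_c^t[\mathbf X]\rho=\operatorname{Tr}_R\,\mathcal U(t,t_k)X_k\cdots X_1\,\mathcal U(t_1,0)\big(\rho\otimes|\Omega\rangle\langle\Omega|\big).$$
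For the stationary covariance, $Z_c^t[\emptyset]=V(t)$. By unitarity,
$$\|Z_c^t[\mathbf X]\|\le\prod_j\|X_j\|. \tag{2.1}$$

Define $\mathcal G_{(a,+)}\rho=-iG_a\rho$ and $\mathcal G_{(a,-)}\rho=i\rho G_a$. Define also $\Gamma_{(a,\pm),(b,+)}=c_{ab}$ and $\Gamma_{(a,\pm),(b,-)}=\overline{c_{ab}}$. Wick's theorem gives the absolutely convergent series
$$Z_c^t[\mathbf X]=\sum_{n\ge0}\frac{\lambda^{2n}}{n!}\sum_{\mu_j,\nu_j}\int_{0<v_j<u_j<t}\mathcal T\big[\mathbf X,(\mathcal G_{\mu_j},u_j)_j,(\mathcal G_{\nu_j},v_j)_j\big]\prod_{j=1}^n\Gamma_{\mu_j\nu_j}(u_j,v_j)\,du_j\,dv_j . \tag{2.2}$$
Here $\mathcal T$ orders all insertions in time and fills the gaps in $[0,t]$ with the free evolution $e^{s\mathcal L_0}$.

**Lemma 4.** For two covariances $c,c'$,
$$\|Z_c^t[\mathbf X]-Z_{c'}^t[\mathbf X]\|\le4\lambda^2\prod_j\|X_j\|\int_{0<v<u<t}\sum_{a,b}\|G_a\|\|G_b\|\,|c_{ab}-c'_{ab}|(u,v)\,du\,dv .$$

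*Proof.* Let $c^y=(1-y)c+yc'$ for $0\le y\le1$. Termwise differentiation of (2.2) gives
$$\partial_yZ^t_{c^y}[\mathbf X]=\lambda^2\sum_{\mu,\nu}\int_{0<v<u<t}(\Gamma'-\Gamma)_{\mu\nu}(u,v)\,Z^t_{c^y}[\mathbf X,(\mathcal G_\mu,u),(\mathcal G_\nu,v)]\,du\,dv .$$
Each $c^y$ is a covariance, so (2.1) applies. Integrate over $y$. ∎

Now let $c$ be the stationary covariance. Replacing the reservoir at time $s$ by an independent copy deletes the correlations across $s$, and turns $V(s+t)$ into $V(t)V(s)$. Hence
$$\|V(s+t)-V(t)V(s)\|\le4\lambda^2\int_0^\infty\min(u,t)\,h(u)\,du\le4\varepsilon . \tag{2.3}$$
Switching the fields off after time $v$ gives, together with (2.1),
$$\|Z_c^t[(X,v)]-e^{(t-v)\mathcal L_0}XV(v)\|\le\|X\|\min\{2,\,4\gamma(t-v)\}. \tag{2.4}$$
In particular, $\|V(t)-e^{t\mathcal L_0}\|\le4\gamma t$.

## 3. Stability of matrix semigroups

For an $n\times n$ matrix $A$ with $\|A\|,|z|\le R$, Cramer's rule gives
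$$\|(z-A)^{-1}\|\le C(n,R)\operatorname{dist}(z,\operatorname{spec}A)^{-n}. \tag{3.1}$$

**Proposition 5.** Use the Euclidean operator norm. Let $F:[0,\infty)\to M_n(\mathbb C)$ be continuous, with $F(0)=1$, $\|F(t)\|\le B$ and
$$\|F(s+t)-F(s)F(t)\|\le\eta\qquad(s,t\ge0).$$
Then some matrix $M$ satisfies $\sup_t\|F(t)-e^{tM}\|\le C(n,B)\,\eta$. If $F$ commutes with an antiunitary involution $J$, then $M$ can be chosen to commute with $J$.

*Proof.* Constants depend only on $n$ and $B$. We may assume that $\eta$ is small, since otherwise $M=0$ works. Note that $\|[F(s),F(t)]\|\le2\eta$. Put $\delta=1/100$ and use induction on $n$. For $n=1$ only Case 2 occurs.

**Case 1: for some $T$, the spectrum of $F(T)$ has diameter greater than $\delta$.**

Join eigenvalues at distance at most $\delta/n$. This produces at least two clusters. Their Riesz projections $P_j$ are bounded by (3.1). The identity
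$$[(z-A)^{-1},F]=(z-A)^{-1}[A,F](z-A)^{-1} \tag{3.2}$$
gives $\|[P_j,F(t)]\|\le C\eta$ for all $t$.

Therefore $F_j(t)=P_jF(t)|_{\operatorname{Ran}P_j}$ satisfies the hypotheses in lower dimension, with bound $C$ and defect $C\eta$. Also $F=\sum_jF_jP_j+O(\eta)$. Take $M=\sum_jM_jP_j$, with $M_j$ given by induction.

If $J$ is present, it permutes the spaces $\operatorname{Ran}P_j$. Choose conjugate generators on exchanged spaces, and generators commuting with $J$ on fixed ones.

**Case 2: every $F(t)$ has spectrum of diameter at most $\delta$.**

Let $z(t)=n^{-1}\operatorname{tr}F(t)$. Let $T\in(0,\infty]$ be the first time at which $|z|=1/2$. For finite $t\le T$, write $z=e^{\ell}$ with $\ell$ continuous and $\ell(0)=0$.

The spectrum of $F/z$ lies within $0.02$ of $1$. Define $Y=\operatorname{Log}(F/z)$ by the Cauchy integral over $|\zeta-1|=1/2$. Then $\|Y\|\le C$, the spectral radius of $Y$ is at most $0.021$, and (3.2) gives $\|[Y(s),Y(t)]\|\le C\eta$.

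*The function $X=\ell+Y$ is almost additive.* The spectral radius is continuous, and is subadditive on commuting pairs. By compactness, $Y(s)+Y(t)$ therefore has spectral radius at most $0.05$ when $\eta$ is small.

For $s+t\le T$ put $\xi=\ell(s+t)-\ell(s)-\ell(t)$. The hypothesis and the commutator bound give
$$e^{\xi+Y(s+t)}=e^{Y(s)}e^{Y(t)}+O(\eta)=e^{Y(s)+Y(t)}+O(\eta). \tag{3.3}$$
Taking normalised traces yields $|e^\xi-1|\le0.06$. Since $\xi$ is continuous in $(s,t)$ and vanishes at the origin, $|\xi|\le0.07$.

Thus $\xi+Y(s+t)$ and $Y(s)+Y(t)$ are bounded and have spectral radius at most $0.1$. They are the principal logarithms of their exponentials. Applying the Cauchy integral and (3.1) to (3.3), we get
$$\|X(s+t)-X(s)-X(t)\|\le\eta':=C\eta .$$

*The function $X$ is almost linear.* For finite $S\le T$, let $D(t)=X(t)-tX(S)/S$ and $b=\max_{[0,S]}\|D\|$. For $t\le S/2$, doubling gives $\|D(t)\|\le(b+\eta')/2$. For $t\ge S/2$, we have $\|D(t)\|\le\|D(S-t)\|+\eta'$. Hence $b\le(b+3\eta')/2$, that is,
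$$\|X(t)-tX(S)/S\|\le3\eta'\qquad(t\le S).$$

If $T<\infty$, put $M=X(T)/T$. If $T=\infty$, the last inequality shows that $X(S)/S$ is Cauchy as $S\to\infty$, and we let $M$ be its limit. In both cases
$$e^{tM}=z(t)\,e^{Y(t)+O(\eta)}=F(t)+O(\eta)\qquad(t\le T).$$

*Later times.* If $T<\infty$, then $e^{TM}=F(T)$ has spectral radius at most $0.51$. By (3.1), $\|F(T)^k\|\le C(3/4)^k$. The error $R(t)=F(t)-e^{tM}$ satisfies $R(t+T)=F(T)R(t)+O(\eta)$. Iterating gives $R(t)=O(\eta)$ for all $t$.

If $J$ is present, then $\ell$ is real and $Y$ commutes with $J$, so $M$ does too. ∎

### Proof of Theorem 1

For (a), apply Proposition 5 to $V$, using (2.3), the Hilbert–Schmidt inner product and $J\rho=\rho^*$. Changing norms costs a factor depending only on $d$.

For (b), estimates (2.3) and (2.4) give $\|[e^{s\mathcal L_0},V(t)]\|\le8\varepsilon+8\gamma s$. Choosing $s=\pi/|\omega-\omega'|$, we obtain
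$$\|P_\omega V(t)P_{\omega'}\|\le4\varepsilon+4\pi\gamma/\Delta\qquad(\omega\ne\omega').$$
Now argue as in Case 1 with the projections $P_\omega$. The resulting $M$ commutes with $\mathcal L_0$ and with $J$.

It remains to arrange trace preservation. Let $\eta$ be the error obtained so far. If $\eta\ge1/2$, replace $M$ by $\mathcal L_0$, which has error at most $2$. Otherwise, let $\Pi$ be the Cesàro limit of the bounded semigroup $e^{tM}$, and put $\varphi=\operatorname{tr}\circ\,\Pi$. Then $\varphi M=0$ and $\|\varphi-\operatorname{tr}\|\le\eta$. The map
$$S\rho=\rho+\big(\varphi(\rho)-\operatorname{tr}\rho\big)\mathbb 1/d$$
satisfies $\|S-1\|\le\eta$ and $\operatorname{tr}\circ\,S=\varphi$. It commutes with $J$, and in case (b) with $\mathcal L_0$. So $SMS^{-1}$ has all the required properties, with error $O(\eta)$.

The expansion of $M$ stated in (b) is proved in §7. ∎

## 4. Restoring complete positivity

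In this section we use the Heisenberg picture. Let $\mathcal A$ be a C\*-algebra of finite dimension $n$, and give maps on $\mathcal A$ the operator norm. UCP means unital and completely positive. A *Lindbladian* is a generator of a UCP semigroup.

A *symmetry* is a real vector space $\mathfrak g$ of mutually commuting \*-derivations. The closure of $\exp\mathfrak g$ is a compact group. Averaging a map over this group makes it commute with $\mathfrak g$ and does not increase its norm.

For $M$ commuting with $\mathfrak g$, define
$$\eta(M)=\sup_{t\ge0}\operatorname{dist}(e^{tM},\mathrm{UCP}),\qquad\kappa_{\mathfrak g}(M)=\inf_L\sup_{t\ge0}\|e^{tM}-e^{tL}\|,$$
where $L$ runs over the Lindbladians commuting with $\mathfrak g$. Both quantities are invariant under
$$M\mapsto aM+D,\qquad a>0,\ D\in\mathfrak g. \tag{4.1}$$

**Proposition 6.**

(a) If $\eta(M)\le1$, then $\kappa_{\mathfrak g}(M)\le C\eta(M)^\alpha$, where $C,\alpha>0$ depend only on $n$.

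(b) Let $M(x)$ be real analytic near $x=0$ and commute with $\mathfrak g$. If $\eta(M(x))\to0$ as $x\downarrow0$, then $\kappa_{\mathfrak g}(M(x))=O(x)$ as $x\downarrow0$.

### 4.1 Tools

We use two published results.

**Choi–Effros** [19, Theorem 3.1 and its proof]. If $P$ is a UCP idempotent, then
$$P(P(a)b)=P(P(a)P(b))=P(aP(b)).$$
Its range is a C\*-algebra with the product $P(ab)$ and the inherited norm, involution and matrix order.

**Łojasiewicz** [20, Corollary 2.6.7]. Let $f$ be a continuous semialgebraic function on a compact semialgebraic set, with nonempty zero set $Z$. Then $\operatorname{dist}(\cdot,Z)\le C|f|^b$ for some $C,b>0$.

We also use the elementary fact
$$\|e^{tA}-1\|\le\tfrac12\ \text{ for all }t\in[0,t_0]\quad\Longrightarrow\quad t_0A=\operatorname{Log}e^{t_0A}. \tag{4.2}$$
Indeed, the hypothesis forces the eigenvalues of $t_0A$ into the strip $|\operatorname{Im}z|<\pi/2$.

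The next lemma is Lindblad's averaging argument [18], with the norm bound recorded.

**Lemma 7.** Every Lindbladian has the form $\Lambda(a)=\Psi(a)+k^*a+ak$, with $\Psi$ completely positive and $\|k\|\le\frac32\|\Lambda\|$. Conversely, if $\Psi$ is completely positive and $k$ is arbitrary, such a map is a Lindbladian provided $\Lambda(1)=0$.

*Proof.* The converse follows from the Trotter formula. For the first claim, differentiating complete positivity at $t=0$ gives
$$\sum_{i,j}b_i^*\Lambda(a_i^*a_j)b_j\ge0\quad\text{whenever }\sum_ia_ib_i=0 .$$
Given arbitrary pairs $(a_i,b_i)$, put $y=\sum a_ib_i$. Adjoin the pairs $(u,-u^*y\,du)$, where $du$ is Haar measure on the unitary group of $\mathcal A$.

Using $\int au\otimes u^*\,du=\int u\otimes u^*a\,du$, the inequality says that
$$a\mapsto\Lambda(a)-k_0^*a-ak_0+za$$
is completely positive. Here $k_0^*=\int\Lambda(u)u^*\,du$, and $z=\iint u\Lambda(u^*v)v^*\,du\,dv$ is central and self-adjoint. Take $k=k_0-z/2$. ∎

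In particular, the Lindbladians form a closed, convex, semialgebraic cone.

If $L$ has eigenvalues $z_1,\dots,z_n$, let $g(L)$ be the minimum of $1$ and the nonzero numbers among $|z_i-z_j|$ and $|z_i+\bar z_j|$. Put $N=3n+1$. Let $\mathcal K$ be the set of Lindbladians of norm at most $2$ that commute with $\mathfrak g$.

### 4.2 Removing one time scale

**Lemma 8.** Let $L\in\mathcal K\setminus\mathfrak g$. There is a C\*-algebra $\mathcal B$ with a symmetry $\mathfrak g_1$ such that:

1. Either $\dim\mathcal B<n$, or $\mathcal B=\mathcal A$ and $\dim\mathfrak g_1>\dim\mathfrak g$.
2. To each $M$ commuting with $\mathfrak g$ for which $\sigma:=\|M-L\|\,g(L)^{-N}\le c_0$, one can assign a map $M_1$ on $\mathcal B$. It commutes with $\mathfrak g_1$ and depends analytically on $M$.
3. If in addition $\eta(M)\le1$, then
$$\eta(M_1)\le\eta(M)+C\sigma,\qquad\kappa_{\mathfrak g}(M)\le C\big(\kappa_{\mathfrak g_1}(M_1)+\sigma\big).$$

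The constants $c_0,C>0$ depend only on $n$.

*Proof.* **The algebra.** Since $e^{tL}$ is bounded, the imaginary eigenvalues of $L$ are semisimple. Their projections have norm at most $1$, being Cesàro limits. Let $P$ be the sum of these projections and let $Q=1-P$.

By simultaneous recurrence of the phases, $e^{t_jL}\to P$ along some sequence $t_j\to\infty$. So $P$ is a UCP idempotent. Let $\mathcal B$ be its Choi–Effros algebra.

On $\mathcal B$, the map $e^{tL}$ has the UCP inverse $\lim_je^{(t_j-t)L}$. By the Schwarz inequality it is therefore a \*-automorphism. The same holds for $e^{tD}|_{\mathcal B}$ with $D\in\mathfrak g$. Thus $\mathfrak g_1=(\mathfrak g+\mathbb RL)|_{\mathcal B}$ is a symmetry. Property 1 holds because $L\notin\mathfrak g$.

**The reduced generator.** Write $g=g(L)$ and $r=\|M-L\|g^{-2n}=\sigma g^{n+1}$. Surround each imaginary eigenvalue by a circle of radius $g/8$. Surround the rest of the spectrum by the boundary of the rectangle
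$$-3\le\operatorname{Re}z\le-g/4,\qquad|\operatorname{Im}z|\le3 .$$
On these disjoint contours, (3.1) gives $\|(z-L)^{-1}\|\le Cg^{-n}$. Hence, if $c_0$ is small,
$$(z-M)^{-1}-(z-L)^{-1}=O(r). \tag{4.3}$$

Let $P_j(M)$ and $P_j(L)$ be the corresponding Riesz projections, and put
$$S=\sum_jP_j(M)P_j(L)=1+O(r).$$
Then $M'=S^{-1}MS$ commutes with $\mathfrak g$ and with every $P_j(L)$. Define $M_1=(M'-L)|_{\mathcal B}$. It has property 2, and $\|M_1\|\le Cr$.

Assume now that $\eta(M)\le1$. Then $\|e^{tM}\|\le2$, so $e^{tM}=e^{tM'}+O(r)$. Integrating (4.3) against $e^{tz}$ over the rectangle gives $e^{tM'}Q=e^{tL}Q+O(r)$. Therefore, uniformly in $t\ge0$,
$$e^{tM}=e^{tL}e^{tM_1}P+e^{tL}Q+O(r). \tag{4.4}$$
Compose on the left with the UCP map $(e^{tL}|_{\mathcal B})^{-1}P$ and restrict to $\mathcal B$. This gives $\eta(M_1)\le\eta(M)+Cr$.

**Lifting.** Since $\kappa_{\mathfrak g}(M)\le3$, we may assume $\kappa_{\mathfrak g_1}(M_1)<1/10$. Let $\Lambda$ be a Lindbladian on $\mathcal B$, commuting with $\mathfrak g_1$, with
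$$\kappa':=\sup_t\|e^{t\Lambda}-e^{tM_1}\|\le1/10 .$$
Whenever $t\|M_1\|\le1/4$, we have $\|e^{t\Lambda}-1\|\le1/2$. By (4.2), $\|\Lambda\|\le4\|M_1\|\le Cr$.

Decompose $\Lambda$ in $\mathcal B$ by Lemma 7. Using the product of $\mathcal A$, define
$$\hat\Lambda(a)=\Psi(Pa)+k^*a+ak .$$
This is a Lindbladian on $\mathcal A$, and $\|\hat\Lambda\|\le Cr$. The Choi–Effros identity gives $P\hat\Lambda=\Lambda P$. Averaging preserves these properties, so we may assume that $\hat\Lambda$ commutes with $\mathfrak g$.

The Lindbladian $L'=L+\hat\Lambda$ satisfies the exact identity
$$Pe^{tL'}=e^{tL}e^{t\Lambda}P .$$
The contour integral over the rectangle gives $\|Qe^{sL}\|\le Cg^{-n}e^{-gs/4}$. Since $\|e^{sL'}\|=1$, Duhamel's formula yields
$$\|Qe^{tL'}-Qe^{tL}\|\le\|\hat\Lambda\|\int_0^\infty\|Qe^{sL}\|\,ds\le Crg^{-n-1}=C\sigma .$$
Comparing with (4.4), we get $\sup_t\|e^{tM}-e^{tL'}\|\le\kappa'+C\sigma$. ∎

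### 4.3 Moving away from small gaps

**Lemma 9.** There are $C,\beta>0$ such that, for every $L_0\in\mathcal K$ and every sufficiently small $\delta>0$, some $L\in\mathcal K$ satisfies
$$\|L-L_0\|+\delta\le C\delta^\beta g(L)^N .$$
The constants and the smallness threshold depend only on $n$.

*Proof.* The set $\mathcal K$ is compact, semialgebraic and contains $0$. For given $n$, only finitely many such sets occur up to isomorphism of $\mathcal A$. Indeed, the derivations in $\mathfrak g$ are implemented by commuting self-adjoint elements, which we may take to be diagonal. The commutant of $\mathfrak g$ then depends only on the partition of the matrix units by their joint eigenvalues.

Consider
$$q_L(\zeta)=\prod_{i,j}(\zeta-z_i+z_j)(\zeta-z_i-\bar z_j)=\sum_la_l(L)\zeta^l .$$
The $a_l$ are polynomials in the real coordinates of $L$. Let $\mu(L)\le2n^2$ be the multiplicity of the root $0$.

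Suppose that $g(L)<1$, and put $k=\mu(L)$. Then $k<2n^2$ and
$$\sum_{l\le k}|a_l(L)|=|a_k(L)|\le Cg(L).$$
Apply the Łojasiewicz inequality to $\sum_{l\le k}|a_l|$. It yields $L'\in\mathcal K$ with
$$\mu(L')>\mu(L),\qquad\|L'-L\|\le Cg(L)^b, \tag{4.5}$$
where $C$ and $b\in(0,1]$ depend only on $n$.

Start from $L_0$ and $\delta_0=\delta$. If $g(L_j)^{2N}\ge\delta_j$, stop. Otherwise choose $L_{j+1}$ by (4.5) and put $\delta_{j+1}=\delta_j+C\delta_j^{b/(2N)}$.

For $j\le2n^2$ and small $\delta$, we have $\delta_j\le C\delta^{2\beta}<1$ with some $\beta>0$. Since $\mu$ increases at each step, the process stops within $2n^2$ steps. At that point
$$\|L_j-L_0\|+\delta\le\delta_j\le\delta_j^{1/2}g(L_j)^N .\qquad∎$$

### 4.4 Proof of Proposition 6

We use induction on $\dim\mathcal A$ and, for fixed $\mathcal A$, downward induction on $\dim\mathfrak g$. Lemma 8 always leads to an earlier case, so no separate base case is needed.

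(a) The claim is trivial if $M\in\mathfrak g$, if $\eta:=\eta(M)$ is zero, or if $\eta$ exceeds a fixed positive constant. Otherwise use (4.1) to arrange $\|M\|=\operatorname{dist}(M,\mathfrak g)=1$.

Put $s=\sqrt\eta$. Choose a UCP map $\Phi$ with $\|\Phi-e^{sM}\|\le\eta$. After averaging, $\Phi$ commutes with $\mathfrak g$. Then $L_0=(\Phi-1)/s$ is a Lindbladian with $\|L_0-M\|\le2\sqrt\eta$, so $L_0\in\mathcal K$.

Lemma 9 with $\delta=2\sqrt\eta$ gives $L\in\mathcal K$ for which $\sigma\le C\eta^{\beta/2}$. Since $\|L-M\|<1$, we have $L\notin\mathfrak g$. Lemma 8 and the inductive hypothesis, with exponent $\alpha'$, give
$$\kappa_{\mathfrak g}(M)\le C(\eta+C\eta^{\beta/2})^{\alpha'}+C\eta^{\beta/2}.$$

(b) Fix a real-linear projection onto $\mathfrak g$ and subtract from $M(x)$ its projection. If the remainder vanishes identically, we are done. Otherwise divide it by a positive multiple of its leading power of $x$.

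By (4.1), we may therefore assume $M(x)=L+O(x)$, with $\|L\|=1$ and $L\notin\mathfrak g$. Each $e^{tL}=\lim_{x\downarrow0}e^{tM(x)}$ is UCP, so $L\in\mathcal K$. Lemma 8 applies with $\sigma=O(x)$. The family $M_1(x)$ is analytic, and $\eta(M_1(x))\to0$. By induction, $\kappa_{\mathfrak g_1}(M_1(x))=O(x)$. Hence $\kappa_{\mathfrak g}(M(x))=O(x)$. ∎

## 5. Proof of Theorem 2

The dual maps $V(t)^*$ are UCP. Part (a) therefore follows by applying Proposition 6(a) to the dual of the generator in Theorem 1, with $\mathfrak g=\{0\}$ or $\mathfrak g=\mathbb R\mathcal L_0^*$. If the error bound in Theorem 1 exceeds $1$, take $L=\mathcal L_0$.

Part (b) follows in the same way from Proposition 6(b) and the next lemma.

**Lemma 10.** Suppose $\int_0^\infty e^{\theta t}h(t)\,dt<\infty$. There is a family $M(x)$, analytic near $0$ and commuting with $\mathcal L_0$, such that $\sup_t\|V(t)-e^{tM(\lambda^2)}\|=O(\lambda^2)$.

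*Proof.* We use the standard expansion in irreducible diagrams. Put $x=\lambda^2$ and regard each pair in (2.2) as an arc $[v_j,u_j]$. Group the arcs by the connected components of their union. Isolating the last component gives
$$\dot V(t)=\mathcal L_0V(t)+\int_0^t\mathcal N_x(u)V(t-u)\,du,\qquad\mathcal N_x=\sum_{n\ge1}x^n\mathcal N^{(n)}. \tag{5.1}$$
Here $\mathcal N^{(n)}(u)$ collects the diagrams of $n$ arcs whose union is $[0,u]$.

Each such diagram contains a chain of arcs in which the first starts at $0$, each subsequent arc starts inside its predecessor, and the last ends at $u$. If the lengths in the chain are $l_1,\dots,l_p$, then $u\le\sum l_i$. The starting point of arc $i+1$ ranges over a set of measure at most $l_i$.

The remaining arcs contribute at most $\exp(4|x|u\int h)$, which is at most $e^{\theta u/4}$ for small complex $x$. Hence
$$\int_0^\infty e^{\theta u/2}\sum_n|x|^n\|\mathcal N^{(n)}(u)\|\,du\le\sum_{p\ge1}\Big(4|x|\int_0^\infty(1+l)e^{3\theta l/4}h(l)\,dl\Big)^p=O(|x|).$$

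If $\|M-\mathcal L_0\|<\theta/4$, then $\|e^{-uM}\|\le e^{\theta u/4}$. The analytic implicit function theorem therefore gives a solution $M(x)=\mathcal L_0+O(x)$ of
$$M=\mathcal L_0+\int_0^\infty\mathcal N_x(u)e^{-uM}\,du .$$
The function $e^{tM}$ solves (5.1) with the additional source term
$$f(t)=\int_t^\infty\mathcal N_x(u)e^{(t-u)M}\,du,\qquad\int_0^\infty\|f(t)\|\,dt=O(|x|).$$
By uniqueness for Volterra equations, $e^{tM}=V(t)+\int_0^tV(t-s)f(s)\,ds$. For $x=\lambda^2$ we have $\|V\|\le1$, so the error is $O(\lambda^2)$ uniformly in $t$.

Finally, let $P_\omega(x)$ be the Riesz projection of $M(x)$ near $i\omega$, and put $S(x)=\sum_\omega P_\omega(x)P_\omega=1+O(x)$. The analytic family $S(x)^{-1}M(x)S(x)$ commutes with $\mathcal L_0$ and obeys the same estimate. ∎

## 6. Proof of Theorem 3

Take a qubit with $H_S=0$, one coupling $G=\sigma_z$, and a real, even, positive definite correlation function $c$. By (2.2), $V(t)$ multiplies the off-diagonal entries by
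$$v(t)=e^{-4\lambda^2I(t)},\qquad I(t)=\int_0^t(t-u)c(u)\,du .$$
If a semigroup is uniformly within $\delta\le1$ of $V$, then $\|V(2t)-V(t)^2\|\le4\delta$. Hence
$$E(\lambda)\ge\tfrac14\sup_t|v(2t)-v(t)^2| . \tag{6.1}$$

(a) For $c(t)=e^{-|t|}$ we have $I(2)-2I(1)=(1-e^{-1})^2$. Now use (6.1) at $t=1$.

(b) If $w$ has a positive limit $w_\infty$, replace it by $w_\infty/(1+t)$. So we may assume $w\to0$. For $k\ge0$ put
$$w_k=w(2^k),\qquad b_k=\min\{1,\,4^k(w_k-w_{k+1})\}.$$
Since $\sum_k4^k(w_k-w_{k+1})\ge\frac34\sum_k4^kw_k=\infty$, we have $\sum_kb_k=\infty$.

Let $\chi\ne0$ be smooth, real, even and supported in $[-\frac12,\frac12]$. Let $\psi=\chi*\chi$, normalised so that $|\psi''|\le1$. Both $\psi$ and $-\psi''$ are positive definite and supported in $[-1,1]$. Define
$$c(t)=-\sum_kb_k4^{-k}\psi''(2^{-k}t).$$
This function is continuous and positive definite. For $t\ge0$,
$$|c(t)|\le\sum_{2^k\ge t}(w_k-w_{k+1})\le w(t),\qquad I(t)=\sum_kb_k\big(\psi(0)-\psi(2^{-k}t)\big).$$
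Each bracket lies in $[0,\frac124^{-k}t^2]$, and equals $\psi(0)>0$ when $2^k\le t$. It follows that $I(t)\to\infty$, while $|I(2t)-I(t)|\le3$.

For $\lambda\ne0$ choose $t$ with $v(t)=1/2$. Then $v(2t)\ge\frac12e^{-12\lambda^2}$, and (6.1) gives $E(\lambda)\ge\frac1{16}-\frac32\lambda^2$. ∎

## 7. The Davies generator and entanglement death

Fix a model with $0<\int h<\infty$. For the stationary covariance write $\Gamma_{\mu\nu}(u)=\Gamma_{\mu\nu}(u,0)$, and define
$$R_t=\sum_{\mu,\nu}\int_0^t\Gamma_{\mu\nu}(u)\,\mathcal G_\mu e^{u\mathcal L_0}\mathcal G_\nu e^{-u\mathcal L_0}\,du,\qquad K=\sum_\omega P_\omega R_\infty P_\omega .$$
The Davies generator $K$ has Lindblad form [21]. Its Hamiltonian part commutes with $H_S$, and each jump operator is a linear combination of the components $P_\omega G_a$ at a single frequency $\omega$.

Put
$$r(\lambda)=\int_0^\infty\min(1,\lambda^2u)\,h(u)\,du .$$
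Then $\lambda^2\le Cr(\lambda)$ for $|\lambda|\le1$, and $r(\lambda)\le\varepsilon$.

The next estimate is auxiliary. It follows the Born–Markov argument of [6, 7]; see [9, 10] for related uses of mixing.

**Proposition 11.** Let $|\lambda|\le1$. For each $\tau>0$,
$$\|V(t)-e^{t(\mathcal L_0+\lambda^2K)}\|\le C_\tau\,r(\lambda)\qquad(\lambda^2t\le\tau).$$
If $K$ is mixing, the bound $Cr(\lambda)$ holds for all $t\ge0$.

*Proof.* Differentiating (2.2) gives
$$\dot V(t)=\mathcal L_0V(t)+\lambda^2\sum_{\mu,\nu}\int_0^t\Gamma_{\mu\nu}(u)\,\mathcal G_\mu Z_c^t[(\mathcal G_\nu,t-u)]\,du .$$
Apply (2.4) with $X=\mathcal G_\nu$ and with $X=1$. This yields
$$\dot V=(\mathcal L_0+\lambda^2R_t)V+O(\lambda^2r).$$

Since $R_\infty-K$ has no diagonal blocks, there is a map $\mathcal J$ with $[\mathcal L_0,\mathcal J]=R_\infty-K$. Put $L=\mathcal L_0+\lambda^2K$ and $W=(1+\lambda^2\mathcal J)V$. Then
$$\dot W=LW+O\Big(\lambda^2r+\lambda^2\int_t^\infty h\Big).$$
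The integral of the error term up to $T=\tau/\lambda^2$ is $O(r)$. Duhamel's formula proves the first claim.

If $K$ is mixing, choose $\tau$ so that $e^{\tau K}$ has norm at most $1/2$ on traceless matrices. The map $D(t)=V(t)-e^{tL}$ has traceless range, and
$$D(t+T)=e^{TL}D(t)+D(T)V(t)+\big[V(t+T)-V(T)V(t)\big].$$
By (2.3), $\|D(t+T)\|\le\frac12\|D(t)\|+Cr$. Iterating proves the second claim. ∎

**End of the proof of Theorem 1(b).** Put $A=\lambda^{-2}(M-\mathcal L_0)$. Since $M$ commutes with $\mathcal L_0$, Proposition 11 gives $\|e^{\tau A}-e^{\tau K}\|=O(\lambda^2)$ uniformly for $\tau\le1$. Take logarithms at a small fixed $\tau$, using (4.2). This gives $A=K+O(\lambda^2)$. ∎

Now consider the model of [1]. Here $H_S=B_1S_1^z+B_2S_2^z$ with $0<B_1<B_2$, and each $G_a$ is a fixed multiple of some $S_j^x$ or $S_j^z$. Fix the initial state
$$\sqrt p\,|{++}\rangle+e^{i\vartheta}\sqrt{1-p}\,|{--}\rangle,\qquad0<p<1 .$$
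Theorem 2.4 of [1] guarantees entanglement up to a time of order $1$, and separability after a time of order $\lambda^{-2}\log(1/|\lambda|)$. The following closes this gap.

**Corollary 12.** Assume that $\int t\,h(t)\,dt<\infty$ and that the up and down flip rates of both spins in $K$ are positive. There are $\tau_*>0$, given by (7.1), and $C$ such that for small $\lambda\ne0$ the exact state is

- entangled for all $t<\tau_*\lambda^{-2}-C$, and
- separable for all $t>\tau_*\lambda^{-2}+C$.

*Proof.* The jump operators of $K$ are multiples of $S_j^\pm$ or are diagonal, and its Hamiltonian part is diagonal. So in the Davies evolution, with $\tau=\lambda^2t$, the populations $x_1,\dots,x_4$ follow two independent two-state chains.

Let $k_j$ be the sum of the two flip rates of spin $j$, and let $q_j\in(0,1)$ be its stationary probability of $+$. The only coherence is between $|{++}\rangle$ and $|{--}\rangle$. Its modulus is $\sqrt{p(1-p)}\,e^{-k_0\tau}$, where $2k_0\ge k_1+k_2$.

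With $a_j=q_j+(1-q_j)e^{-k_j\tau}$ and $b_j=q_j(1-e^{-k_j\tau})$, we have
$$x_2=p\,a_1(1-a_2)+(1-p)\,b_1(1-b_2),$$
and $x_3$ is obtained by exchanging the spins.

Put $y=e^{k_j\tau}$ and drop the index $j$. Then $e^{(k_1+k_2)\tau}x_2x_3$ is a positive combination of products of the functions
$$ya(1-a)=(1-q)(qy+1-q)(1-y^{-1}),\qquad yb(1-b)=q\big((1-q)y+q\big)(1-y^{-1}),$$
$$yb(1-a)=q(1-q)(y-1)(1-y^{-1}),\qquad ya(1-b)=1+yb(1-a).$$
For $\tau>0$, each of these is positive and has positive derivative. Hence $e^{2k_0\tau}x_2x_3$ increases from $0$ to $\infty$, and the equation
$$e^{2k_0\tau_*}x_2(\tau_*)x_3(\tau_*)=p(1-p) \tag{7.1}$$
has exactly one root, which is simple.

The partial transpose of the Davies state has the eigenvalues $x_1$ and $x_4$, which are bounded away from zero. Its remaining $2\times2$ block has nonnegative trace and determinant $x_2x_3-p(1-p)e^{-2k_0\tau}$. This determinant vanishes only at $\tau_*$ and has a positive limit as $\tau\to\infty$.

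So the least eigenvalue of the partial transpose has the sign of $\tau-\tau_*$, and its modulus is at least a constant times $\min(1,|\tau-\tau_*|)$. By Proposition 11, passing to the exact state changes this eigenvalue by $O(\lambda^2)$, uniformly in time. A two-qubit state is separable exactly when its partial transpose is positive semidefinite [22]. The claim follows. ∎
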